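\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\proof[1]{\noindent\textit{Proof#1}}
\newcommand\proofskip{\vspace{\theorempostskipamount}}
\newcommand\qed{\unskip\nobreak\quad\hbox{$\square$}}
\let\eps=\varepsilon
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\K{\mathcal K}
\newcommand\M{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\large\bfseries
A SPECTRAL THEOREM\\
FOR WEIGHTED SHIFT OPERATORS\\
WITH AN INVARIANT MEASURE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand\abstractname{}
\begin{abstract}
In this paper we prove a spectral theorem for the operators $f\mapsto w\,f\circ\alpha$ on
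$L^p(X,m;\CC^d)$. Here $\alpha$ is any ergodic automorphism of a nonatomic probability space and
$w$ is any bounded matrix weight with integrable $\ln\|w^{-1}\|$. Such an operator has a resolution
by closed hyperinvariant subspaces, carried by the circles that correspond to its Lyapunov
exponents. Every function that vanishes on a fixed set of small measure splits into summands with
arbitrarily small local spectra. No rate of convergence in the ergodic theorem is assumed. The main
tool is a multiplier theorem of Beurling--Malliavin type for stationary weights, in which the
logarithmic integral may diverge.
\end{abstract}

\bigbreak

\quad\parbox{13.0cm}{\textbf{Keywords:} {\itshape weighted shift operator, spectral subspace,
Lyapunov exponent, Bishop operator, multiplier theorem}

\medbreak \textbf{2020 MSC:} 47B37, 47A11, 47A15, 37A30, 30D15}

\bigbreak\bigskip

The variational principle of Bakhtin \cite{Bakh} (see also \cite{ABL}) expresses the spectral
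radius of a weighted shift operator through invariant measures and their $t$-entropy. It locates
the edge of the spectrum, but it does not say how the operator splits over different parts of the
spectrum. For the unweighted shift on $L^2$ generated by a measure preserving automorphism, that
question is answered by the spectral theorem for unitary operators. Our purpose is to answer it in
the presence of a weight, scalar or matrix, and in every $L^p$. The theorem of Oseledets sorts
vectors by the modulus of the spectral parameter. We show that they can be sorted by its argument
as well.

The obstacle is well known. For a suitably normalized operator $T$ the ergodic theorem supplies
vectors with $\ln\|T^nf\|=o(|n|)$, and in general nothing better. The functional calculi of Wermer
\cite{Wer} and Atzmon \cite{Atz} require the Beurling condition
$\sum_{n\in\ZZ}(1+n^2)^{-1}\ln^+\|T^nf\|<\infty$. The test case has been the Bishop operator
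$f(x)\mapsto xf(\{x+\theta\})$. Davie \cite{Dav} found hyperinvariant subspaces for non-Liouville
$\theta$, and his method was extended in \cite{Mac,Fla,CGMU}. In \cite{CGMU} it is also shown that
Atzmon's theorem is inapplicable for extremely Liouville $\theta$, and that local spectral subspaces
of Bishop operators need not be closed. A local spectral decomposition under Atzmon's condition was
obtained in \cite{GM1}. Very recently a nontrivial hyperinvariant subspace was found for every
irrational $\theta$, by Gallardo-Guti\'errez and Monsalve L\'opez \cite{GM2} in $L^2$ and by Tcaciuc
\cite{Tca} in $L^p$, $1\le p<\infty$. Tcaciuc also treats more general scalar weighted shifts over
ergodic maps. There is a parallel theory in $\mathrm{II}_1$ factors, due to Haagerup and Schultz
\cite{HS}; it is applied to weighted shifts in \cite{DS}.

Thus the existence of a hyperinvariant subspace in the scalar case is known, and here it is a
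by-product. To our knowledge, the following are new: vectors with local spectrum in a prescribed arc
in the absence of the Beurling condition, the decomposition of functions into such vectors, the
description of the resulting closed subspaces and of their annihilators, and the treatment of matrix
weights in all $L^p$.

The proofs use classical function theory. We show that almost every realization of a stationary
weight majorizes an entire function of arbitrarily small exponential type. The prototype is the
theorem of Beurling and Malliavin \cite{BM}, where the logarithmic integral must converge. The use of
the conjugate function is suggested by the proofs of that theorem (see \cite{MNH}). The idea of
counting weighted Fekete points by means of their Lagrange functions comes from potential theory
(see \cite{AO}).

Section \ref{s1} contains the definitions and the main statements. In Section \ref{s2} we formulate
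the Multiplier Theorem (Theorem \ref{mult}) and derive these statements from it. In Section \ref{s3}
we study the spectral subspaces and show that the invariant measure is indispensable. The Multiplier
Theorem is proved in Section \ref{s4}.

\section{Spectral Theorem}\label{s1}

Let $(X,\mathfrak A,m)$ be a nonatomic probability space and $\alpha\colon X\to X$ an invertible,
bimeasurable, ergodic map preserving $m$. Let $w\colon X\to GL_d(\CC)$ be a bounded measurable
function such that $\ln\|w^{-1}\|$ is integrable. On the space $L^p=L^p(X,m;\CC^d)$, where
$1\le p\le\infty$, consider the weighted shift operator
\begin{equation}\label{T}
[Tf](x)=w(x)f(\alpha x).
\end{equation}
It need not be invertible on $L^p$, but it is invertible on measurable functions. For all $n\in\ZZ$
we have $T^nf=w_n\,f\circ\alpha^n$, where $w_1=w$ and $w_{n+k}(x)=w_n(x)w_k(\alpha^nx)$.

By the theorem of Oseledets \cite[Chapters 3, 4]{Arn} there are finitely many numbers $\rho>0$ and
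nonzero measurable projections $\Pi_\rho(x)$ of constant rank with the following properties. They
annihilate one another, their sum is the identity, $w(x)\Pi_\rho(\alpha x)=\Pi_\rho(x)w(x)$, and
almost everywhere
\begin{equation}\label{Os}
\|\Pi_\rho(x)w_n(x)\|=\rho^ne^{o(|n|)},\qquad
\|w_n(x)^{-1}\Pi_\rho(x)\|=\rho^{-n}e^{o(|n|)},\qquad n\to\pm\infty.
\end{equation}
Denote by $\Sigma$ the union of the circles $|\lambda|=\rho$. If $d=1$, it is the single circle of
radius $\exp\int\ln|w|\,dm$.

We pair $L^p$ with $L^q$, where $1/p+1/q=1$, by the bilinear form
$\langle f,g\rangle=\int f\cdot g\,dm$. The transposed operator $T'$ satisfies
\begin{equation}\label{Tt}
[T'^{\,n}g](x)=\bigl(w_{-n}(x)^{-1}\bigr)^{\top}g(\alpha^{-n}x).
\end{equation}
So it is of the form \eqref{T} for the map $\alpha^{-1}$. By \eqref{Os} it has the same set $\Sigma$,
with the projections $\Pi_\rho^\top$. Objects attached to $T'$ on $L^q$ will be marked by a prime.

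There are two natural ways to assign a spectrum to a function $f\in L^p$. The first uses the norm.
The \emph{local spectrum} $\sigma(f)$ is the smallest closed set outside which the equation
$(\lambda-T)u(\lambda)=f$ has a holomorphic $L^p$-valued solution \cite{LN}. (By Proposition
\ref{cons} below such solutions are unique, so a smallest set exists.) For an open set $U\subset\CC$
put
$$
\M(U)=\text{the closure in $L^p$ of }\{\,f\mid\sigma(f)\subset U\,\}.
$$

The second way uses individual trajectories. By Birkhoff's theorem $f(\alpha^nx)=O(|n|)$ almost
everywhere. So, by \eqref{Os}, for almost all $x$ the following series converge:
\begin{equation}\label{Car}
\tilde f_\rho(\lambda,x)=
\begin{cases}
\phantom{-}\sum_{n\ge0}\lambda^{-n-1}\,\Pi_\rho(x)[T^nf](x),&|\lambda|>\rho,\\[4pt]
-\sum_{n<0}\lambda^{-n-1}\,\Pi_\rho(x)[T^nf](x),&|\lambda|<\rho.
\end{cases}
\end{equation}
Their sum $\tilde f=\sum_\rho\tilde f_\rho$ is holomorphic in $\lambda\notin\Sigma$. For a closed set
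$Z\subset\CC$ let $\K(Z)$ consist of those $f\in L^p$ for which $\tilde f(\,\cdot\,,x)$ extends
holomorphically across $\Sigma\setminus Z$ for almost all $x$. In other words, the sequences
$n\mapsto[T^nf](x)$ contain only frequencies from $Z$.

A subspace is called \emph{hyperinvariant} if it is invariant under every bounded operator commuting
with $T$.

\begin{theorem}[Spectral Theorem]\label{main}
Let\/ $1\le p<\infty$. For closed sets\/ $Z,Z_\iota$ and open sets\/ $U,U_\iota$ the following
statements hold.
\begin{itemize}
\item[\rm(a)] $\K(Z)$ is a closed hyperinvariant subspace, and\/ $\K(Z)=\bigcap_{U\supset Z}\M(U)$.
\item[\rm(b)] The annihilator of\/ $\M(U)$ in\/ $L^q$ is\/ $\K'(\CC\setminus U)$.
\item[\rm(c)] $\K\bigl(\bigcap Z_\iota\bigr)=\bigcap\K(Z_\iota)$, and\/
$\M\bigl(\bigcup U_\iota\bigr)$ is the closed span of the subspaces\/ $\M(U_\iota)$.
\item[\rm(d)] $\K(\varnothing)=\{0\}$, and\/ $\M(U)=L^p$ if\/ $U\supset\Sigma$. Moreover,
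$\M(U)\ne\{0\}$ if and only if\/ $U$ meets\/ $\Sigma$.
\end{itemize}
\end{theorem}

The resolution is accompanied by a partition of unity.

\begin{theorem}[Decomposition Theorem]\label{dec}
For any\/ $\eps>0$ there is a set\/ $E\subset X$ with\/ $m(E)>1-\eps$ that has the following
property. If open sets\/ $U_1,\dots,U_k$ cover\/ $\Sigma$, then there exist compact sets\/
$Z_j\subset U_j\cap\Sigma$, bounded operators\/ $P_j$, and holomorphic operator functions\/ $R_j$
on\/ $\CC\setminus Z_j$ such that
$$
P_1f+\dots+P_kf=1_Ef,\qquad(\lambda-T)R_j(\lambda)=P_j.
$$
In particular, $\sigma(P_jf)\subset U_j$. The same\/ $P_j$ and\/ $R_j$ serve in all the spaces\/
$L^p$, $1\le p\le\infty$.
\end{theorem}

A few comments are in order. First, for $w\equiv1$ and $p=2$ the subspaces $\K(Z)$ and $\M(U)$ are
the ranges of the usual spectral projections. In general we do not claim that there are bounded
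projections onto them.

Secondly, $\Sigma$ may be a very small part of the spectrum. If $w=e^\varphi$ with a bounded real
$\varphi$, then by \cite{Bakh} the spectral radius on $L^1$ equals $\exp\max\mu(\varphi)$. The
maximum is over all \emph{finitely} additive invariant probabilities $\mu\ll m$. The spectral
subspaces see only the countably additive one, $m$ itself.

Thirdly, the theorems apply to every Bishop operator, with $\Sigma=\{|\lambda|=1/e\}$. They also
apply to the action on $L^p$ vector fields of any ergodic volume preserving $C^1$ diffeomorphism of a
compact manifold.

\section{Proof of the Spectral Theorem}\label{s2}

The main difficulty is concentrated in the next statement, whose proof occupies Section \ref{s4}.

\begin{theorem}[Multiplier Theorem]\label{mult}
For every radius\/ $\rho$ from\/ \eqref{Os} and every\/ $\delta\in(0,1]$ there exist a nondecreasing
function\/ $\omega(t)=o(t)$, a finite measurable function\/ $C(x)$, and entire matrix functions\/
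$F_x(z)$, measurable in\/ $x$, such that for almost all\/ $x$ we have\/ $F_x(0)=\Pi_\rho(x)$ and
\begin{equation}\label{F}
\bigl\|\rho^nw_n(x)^{-1}F_x(n+z)\bigr\|\le C(x)\,e^{\omega(|z|)+\delta|\im z|},
\qquad n\in\ZZ,\ z\in\CC.
\end{equation}
\end{theorem}

\proof{ of Theorem \ref{dec}}. Apply Theorem \ref{mult} to all $\rho$ and to
$\delta=1,\frac12,\frac13,\dots$ Choose $E$ with $m(E)>1-\eps$ on which each of the resulting
functions $C(x)$ is bounded. By Egorov's theorem we may also assume that the relations \eqref{Os}
hold uniformly on $E$.

Fix $\rho$, $\delta$, and a smooth function $\chi$ supported in $[\theta-\delta,\theta+\delta]$. The
entire function $\hat\chi(z)=\frac1{2\pi}\int\chi(s)e^{isz}ds$ satisfies
$|e^{-i\theta z}\hat\chi(z)|\le\mathrm{const}\cdot e^{\delta|\im z|}/(1+|z|^2)$. Put
\begin{equation}\label{Phi}
\Phi(z)f=\sum_{k\in\ZZ}\hat\chi(z-k)\,\rho^{-k}\,T^k\bigl(1_EF(z-k)f\bigr),
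\end{equation}
where $F(z)$ is multiplication by the matrix $F_x(z)$. If $y=\alpha^kx$, then
$w_k(x)=w_{-k}(y)^{-1}$. So \eqref{F} with $n=-k$ gives the pointwise estimate
\begin{equation}\label{term}
\bigl|\rho^{-k}T^k\bigl(1_EF(z-k)f\bigr)\bigr|\le
\mathrm{const}\cdot e^{\omega(|z|)+\delta|\im z|}\,|f\circ\alpha^k|.
\end{equation}
By Cauchy's estimates each summand of \eqref{Phi} is therefore an entire function with values in the
bounded operators on $L^p$. The series converges locally uniformly in norm, and
$$
\|e^{-i\theta z}\Phi(z)\|\le\mathrm{const}\cdot e^{\omega(|z|)+2\delta|\im z|},\qquad
T\Phi(z)=\rho\,\Phi(z+1).
$$
The last equality is obtained by shifting the summation index.

By P\'olya's theorem \cite[Chapter 5]{Boas}, whose proof is the same for vector-valued functions,
the Borel transform $\Psi$ of $\Phi$ is holomorphic outside the segment
$i[\theta-2\delta,\theta+2\delta]$. Also $\Phi(z)=\frac1{2\pi i}\oint e^{z\zeta}\Psi(\zeta)\,d\zeta$,
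where the contour surrounds this segment as closely as we please. Hence
$$
R(\lambda)=\frac1{2\pi i}\oint\frac{\Psi(\zeta)\,d\zeta}{\lambda-\rho e^\zeta}
$$
is holomorphic outside the arc $I=\{\rho e^{is}\mid|s-\theta|\le2\delta\}$. Put $P=\Phi(0)$. For large
$\lambda$ we have $R(\lambda)=\sum_{n\ge0}\lambda^{-n-1}\rho^n\Phi(n)=(\lambda-T)^{-1}P$. Since
$\CC\setminus I$ is connected, $(\lambda-T)R(\lambda)=P$ on all of it.

Now take $\delta$ so small that every arc of $\Sigma$ of angular length $4\delta$ lies in some $U_j$.
Choose finitely many functions $\chi$ as above whose $2\pi$-periodizations add up to one. The sum of
the numbers $\hat\chi(k)$ is then $1$ for $k=0$ and $0$ for all other integers $k$. By \eqref{Phi} the
corresponding operators $P$ add up to $1_E\Pi_\rho$. It remains to do this for every $\rho$, to assign
each arc to a set $U_j$ containing it, and to add the operators $P$ and $R$ within each group. \qed

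\begin{prop}\label{nonzero}
If an open set\/ $U$ meets\/ $\Sigma$, then there is a nonzero bounded function whose local spectrum
in every\/ $L^p$ lies in\/ $U$.
\end{prop}

\proof. In the construction above choose $\rho$, $\delta$ and $\chi$ so that $I\subset U$ and
$\hat\chi(0)\ne0$. Let $K$ be large and take a subset of $E$ of positive measure less than $1/K$. By
Kac's formula its points with return time greater than $K$ form a set $G$ of positive measure. Let
$f=v1_G$, where $v(x)$ is a measurable unit vector in the range of $\Pi_\rho(x)$. For $x\in G$ the
terms of $Pf(x)$ with $0<|k|\le K$ vanish. So \eqref{term} gives
$$
|Pf(x)-\hat\chi(0)v(x)|\le\mathrm{const}\sum_{|k|>K}|\hat\chi(k)|,
$$
with a constant independent of $K$. Thus $Pf\ne0$ for large $K$. \qed \proofskip

In the next three propositions $1\le p\le\infty$.

\begin{prop}\label{cons}
{\rm(i)} If\/ $u,f\in L^p$, $\lambda\notin\Sigma$ and\/ $(\lambda-T)u=f$, then\/
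$u=\tilde f(\lambda,\,\cdot\,)$.

{\rm(ii)} Suppose that a holomorphic\/ $L^p$-valued function on a disc\/ $D$ equals\/
$1_E\tilde f(\lambda,\,\cdot\,)$ for each\/ $\lambda\in D\setminus\Sigma$. Then\/
$\tilde f(\,\cdot\,,x)$ extends holomorphically to\/ $D$ for almost all\/ $x\in E$.

{\rm(iii)} If\/ $\sigma(f)\subset Z$, then\/ $f\in\K(Z)$.
\end{prop}

\proof. If we substitute $f=\lambda u-Tu$ in \eqref{Car}, both series telescope to
$\Pi_\rho(x)u(x)$. This proves (i). In (ii) the Taylor series of the given function converges in $D$
for almost every $x$. For almost all $x\in E$ its sum agrees with $\tilde f(\,\cdot\,,x)$ on a
countable dense subset of $D\setminus\Sigma$, hence on all of $D\setminus\Sigma$. Statement (iii)
follows from (i) and (ii) with $E=X$. \qed

\begin{prop}\label{orth}
If\/ $f\in\K(Z)$, $g\in\K'(Z')$ and\/ $Z\cap Z'=\varnothing$, then\/ $\langle f,g\rangle=0$.
\end{prop}

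\proof. Fix a typical $x$ and a radius $\rho$. Put $c_n=\Pi_\rho(x)[T^nf](x)$ and
$c'_n=\Pi_\rho(x)^\top[T'^{\,n}g](x)$. Integrating \eqref{Car} over the boundary of a thin annulus and
deforming the contour, we get
\begin{equation}\label{cont}
c_n=\frac1{2\pi i}\oint_\Gamma\lambda^n\tilde f_\rho(\lambda,x)\,d\lambda,\qquad n\in\ZZ.
\end{equation}
Here $\Gamma$ bounds a small neighborhood of $Z\cap\{|\lambda|=\rho\}$. The same holds for $c'_n$ with
a contour $\Gamma'$. Since $Z$ and $Z'$ are disjoint, we can arrange that no ray from the origin meets
both contours. For large $s$,
$$
\sum_{n\ge0}s^{-n-1}\,c_n\cdot c'_{-n}=\frac1{(2\pi i)^2}\oint_\Gamma\oint_{\Gamma'}
\frac{\tilde f_\rho(\lambda,x)\cdot\tilde g_\rho(\mu,x)}{s-\lambda/\mu}\,d\mu\,d\lambda.
$$
The left side is holomorphic for $|s|>1$, and the right side is holomorphic near the ray
$[1,\infty)$. So the left side stays bounded as $s\downarrow1$.

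By \eqref{Tt} the sum of $c_n\cdot c'_{-n}$ over all $\rho$ equals $(f\cdot g)(\alpha^nx)$. Hence the
Abel means of the latter sequence tend to zero. By Birkhoff's theorem they tend to
$\langle f,g\rangle$. \qed

\begin{prop}\label{dual}
A function\/ $g\in L^q$ annihilates all\/ $f\in L^p$ with\/ $\sigma(f)\subset U$ if and only if\/
$g\in\K'(\CC\setminus U)$.
\end{prop}

\proof. Sufficiency follows from Propositions \ref{cons}(iii) and \ref{orth}. To prove necessity, fix
a disc $D$ with $\overline D\subset U$. Apply Theorem \ref{dec} to the cover $U_1=U$,
$U_2=\CC\setminus\overline D$, with the set $E$ chosen in its proof. Let $h\in L^p$ and
$\lambda\notin\Sigma$. By Proposition \ref{cons}(i),
$$
R_1(\lambda)h+R_2(\lambda)h=\widetilde{1_Eh}(\lambda,\,\cdot\,).
$$
Since \eqref{Os} is uniform on $E$, the operator $T^n\Pi_\rho1_E$ has norm at most
$\rho^ne^{o(|n|)}$. Its transpose is $1_E\Pi_\rho^\top T'^{\,n}$. So the series \eqref{Car} for $1_Eh$
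can be transposed term by term, which yields
$$
\langle h,1_E\,\tilde g(\lambda,\,\cdot\,)\rangle=
\langle R_1(\lambda)h,g\rangle+\langle R_2(\lambda)h,g\rangle.
$$
The vector $R_1(\lambda)h$ has local spectrum in $Z_1\subset U$, since its local resolvent is
$\mu\mapsto(\mu-\lambda)^{-1}(R_1(\lambda)-R_1(\mu))h$. Hence the first summand vanishes, and
$1_E\,\tilde g(\lambda,\,\cdot\,)=R_2(\lambda)^*g$.

The right side is holomorphic in $D$. It takes values in $L^q$ on $D\setminus\Sigma$, and so, by
continuity, on all of $D$ (this remark is needed only for $p=\infty$). By Proposition \ref{cons}(ii)
for $T'$, the function $\tilde g(\,\cdot\,,x)$ extends to $D$ for almost all $x\in E$. Now let
$m(E)\to1$ and cover $U$ by countably many discs. \qed \proofskip

\proof{ of Theorem \ref{main}}. Statement (b) is Proposition \ref{dual}. Applied to $T'$, the same
proposition shows that $\K(Z)$ is the annihilator of a subset of $L^q$. So $\K(Z)$ is closed.

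The first equality in (c) follows from the definition, because an intersection of closed plane sets
equals the intersection of countably many of them. The same equality holds for $\K'$, and together
with (b) it gives the second part of (c).

If $f\in\K(\varnothing)$, then $\tilde f(\,\cdot\,,x)$ is entire and vanishes at infinity, so $f=0$.
Likewise $\K'(\varnothing)=\{0\}$. Since $\K(Z)$ and $\K'(Z)$ depend only on $Z\cap\Sigma$, statement
(d) follows from (b) and Propositions \ref{nonzero} and \ref{cons}(iii).

Let $Z\subset U$. By Proposition \ref{orth} and (b), $\K(Z)$ is orthogonal to the annihilator of
$\M(U)$. Hence $\K(Z)\subset\M(U)$. On the other hand $\M(U)\subset\K(\overline U)$, by Proposition
\ref{cons}(iii) and closedness. Intersecting over $U\supset Z$, we obtain the formula in (a). Finally,
$\sigma(Sf)\subset\sigma(f)$ whenever $S$ commutes with $T$. So the subspaces $\M(U)$ and their
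intersections are hyperinvariant. \qed

\section{Properties of the Spectral Subspaces}\label{s3}

In this section $p<\infty$. We first check that the resolution distinguishes arcs, and then identify
its atoms.

\begin{prop}\label{arcs}
If\/ $Z_1\setminus Z_2$ contains an arc of\/ $\Sigma$, then\/ $\K(Z_1)\not\subset\K(Z_2)$. In
particular, distinct proper closed arcs give distinct nontrivial hyperinvariant subspaces.
\end{prop}

\proof. Take an open set $U$ meeting $\Sigma$ such that
$\overline U\cap\Sigma\subset Z_1\setminus Z_2$. Then $\{0\}\ne\M(U)\subset\K(\overline U)\subset
\K(Z_1)$, while $\K(\overline U)\cap\K(Z_2)=\{0\}$. \qed

\begin{prop}\label{atoms}
For every\/ $\lambda\in\Sigma$ we have\/ $\K(\{\lambda\})=\ker(\lambda-T)^d$.
\end{prop}

\proof. A vector from this kernel has local spectrum in $\{\lambda\}$, so it belongs to
$\K(\{\lambda\})$. Conversely, let $0\ne f\in\K(\{\lambda\})$. In \eqref{cont} we may take for
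$\Gamma$ an arbitrarily small circle about $\lambda$. Hence $\lambda^{-n}[T^nf](x)=\Phi_x(n)$, where
$\Phi_x$ is entire of zero exponential type and measurable in $x$. By Carlson's theorem such a
function is determined by its values on $\ZZ$. So
$\lambda\Phi_x(z+1)=w(x)\Phi_{\alpha x}(z)$.

Consider any measurable family of scalar entire functions $h_x$ of zero type such that the zeros of
$h_{\alpha x}$ are those of $h_x$ shifted by $-1$. We claim that almost all $h_x$ are constant. Indeed,
a nonconstant function of zero type has a zero. By Birkhoff's theorem the zeros would then have
positive density in a horizontal strip, which contradicts Jensen's formula.

The dimension $k\le d$ of the span of the values of $\Phi_x$ is invariant, hence constant. By our
claim the Wronskian of the coordinates of $\Phi_x$ in a basis of this span is a nonzero constant.
Therefore $\Phi_x^{(k)}=\sum_{l<k}h_{l,x}\Phi_x^{(l)}$, where the $h_{l,x}$ are uniquely determined
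entire functions of zero type. They satisfy $h_{l,x}(z+1)=h_{l,\alpha x}(z)$, so they are constant too.
A zero type solution of such an equation is a polynomial of degree less than $k$. Thus
$(\lambda-T)^df=0$. \qed \proofskip

Now we pass to the setting of \cite{Bakh}, where the measure need not be invariant. Let $m$ be a
nonatomic $\sigma$-finite measure. Let $\alpha$ be an invertible ergodic map such that the shift
$Af=f\circ\alpha$ and its inverse are bounded on $L^1(X,m)$. For real $\varphi\in L^\infty(X,m)$ put
$A_\varphi=e^\varphi A$.

\begin{prop}\label{sharp}
If\/ $\alpha$ preserves a probability measure\/ $\mu$ equivalent to\/ $m$, then every\/ $A_\varphi$ is
isometrically similar to an operator\/ \eqref{T} on\/ $L^1(X,\mu)$, with\/
$\Sigma=\{|\lambda|=e^{\mu(\varphi)}\}$.

If there is no such measure, then for some\/ $\varphi$ no nonzero vector has small local spectrum.
Namely, if\/ $f\ne0$ and\/ $(\lambda-A_\varphi)u(\lambda)=f$ has a holomorphic solution outside a
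closed set\/ $Z$, then\/ $Z$ meets both\/ $\{|\lambda|\ge2\}$ and\/ $\{|\lambda|\le1/2\}$.
\end{prop}

\proof. Let $\varrho=d\mu/dm$. The isometry $f\mapsto f/\varrho$ turns $A_\varphi$ into the weighted
shift with $w=e^\varphi(\varrho\circ\alpha)/\varrho$. The coboundary
$\ln\varrho\circ\alpha-\ln\varrho$ is bounded because $A^{\pm1}$ are bounded. Its integral over $\mu$
is zero, by recurrence and Birkhoff's theorem. This proves the first statement.

If no such $\mu$ exists, then by \cite{HK} there is a set $G$ of positive measure with infinitely many
pairwise disjoint translates $\alpha^nG$. The set of times at which a given orbit visits $G$ then has
the same disjoint translates. So the proportion of visits to $G$ in an orbit segment tends to zero,
uniformly, as its length grows. The function $h(x)=\min\{|n|\mid\alpha^nx\in G\}$ is finite almost
everywhere, and the same uniform statement holds for each set $\{h\le k\}$.

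Put $k_1=1$. Given $k_j$, choose $L_j\ge j$ so that every orbit segment of length $L_j$ has at most
$L_j/4$ points in $\{h\le k_j\}$, and put $k_{j+1}=k_j+L_j$. Choose $b$ with
$e^{b/2}=2\max\|A^{\pm1}\|$. Let $\varphi=(-1)^jb$ on $\{k_j<h\le k_{j+1}\}$ and $\varphi=0$ on
$\{h\le1\}$.

If $h(y)\le k_j$, the points $\alpha^ny$ with $|n|\le L_j$ lie in $\{h\le k_{j+1}\}$. So the sum of
$(-1)^j\varphi$ over any $L_j$ consecutive ones among them is at least $bL_j/2$. Consequently, with
$f_j=f1_{\{h\le k_j\}}$,
$$
\|A_\varphi^{L_j}f\|\ge2^{L_j}\|f_j\|\quad(j\text{ even}),\qquad
\|A_\varphi^{-L_j}f\|\ge2^{L_j}\|f_j\|\quad(j\text{ odd}).
$$
Since $f_j\to f$, the expansion of $u(\lambda)$ at infinity diverges for $|\lambda|<2$, and its
expansion at zero diverges for $|\lambda|>1/2$. \qed

\section{Proof of the Multiplier Theorem}\label{s4}

In this section $\rho$ and $\delta\in(0,1]$ are fixed, and $d$ denotes the rank of $\Pi_\rho$. Choose
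numbers $\beta,\gamma,\gamma'$ such that
\begin{equation}\label{par}
0<\beta<\delta,\qquad\frac{(d-1)\delta}\pi<\gamma<\gamma'<\frac{d\beta}\pi.
\end{equation}

Let $0<\kappa\le1$. By a \emph{$\kappa$-family} we mean a family of Hermitian norms $\|\cdot\|_t$,
$t\in\RR$, on $\CC^d$ such that $\|v\|_t\le e^{\kappa|t-s|}\|v\|_s$. We extend it to the plane by
$\|v\|_{t+iy}=e^{-\delta|y|}\|v\|_t$. Then
\begin{equation}\label{Lip}
\|v\|_z\le e^{2|z-z'|}\|v\|_{z'},\qquad z,z'\in\CC.
\end{equation}
An entire function $F\colon\CC\to\CC^d$ is called \emph{admissible} if $\sup_z\|F(z)\|_z<\infty$. By
\eqref{Lip}, translates of admissible functions are admissible.

A \emph{system of length\/ $J\le\infty$} consists of points $\zeta_j$, linear functionals $\xi_j$ on
$\CC^d$, and $\CC^d$-valued functions $F_j$, indexed by the positive integers $j\le J$. The functions
must be holomorphic in the strip $|\re z|<J/\gamma+2$, and we require
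\begin{gather}
|\im\zeta_j|\le1,\qquad0\le\re\zeta_j\le j/\gamma+1,\label{sys1}\\[3pt]
|\xi_j(v)|\le\|v\|_{\zeta_j},\qquad\|F_j(z)\|_z\le4,\qquad
\xi_l(F_j(\zeta_l))=\begin{cases}1,&l=j,\\0,&l\ne j.\end{cases}\label{sys2}
\end{gather}
By Montel's theorem, the $\kappa$-families that have a system of a given length form a closed set with
respect to locally uniform convergence. For the same reason a family with systems of all finite
lengths has an infinite system.

\begin{lemma}\label{rank}
If a\/ $\kappa$-family has an infinite system, then every vector of\/ $\CC^d$ is the value at zero of
an admissible function.
\end{lemma}

\proof. Let $r\ge1$ be the rank of the set $\{F_j\}$ over the field of meromorphic functions. Choose
$F_{j_1},\dots,F_{j_r}$ and an $r\times r$ minor $\Delta\not\equiv0$ of the matrix with these columns.
Then $|\Delta(t+iy)|\le\mathrm{const}\cdot e^{r(\kappa|t|+\delta|y|)}$.

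We claim that the points $\zeta_l$ with $l\notin\{j_1,\dots,j_r\}$ are zeros of $\Delta$, counted with
multiplicity. Fix $\zeta$, and let $S$ be the set of such $l$ with $\zeta_l=\zeta$. The ring of
holomorphic germs at $\zeta$ is a principal ideal domain. So the germs of all the $F_j$ generate a free
module with a basis $G_1,\dots,G_r$. Write $(F_{j_1},\dots,F_{j_r})=(G_1,\dots,G_r)\,Q$ with a
holomorphic matrix $Q$. By \eqref{sys2} the rows
$\bigl(\xi_l(G_1(\zeta)),\dots,\xi_l(G_r(\zeta))\bigr)$, $l\in S$, are linearly independent and
annihilate $Q(\zeta)$. Hence $\det Q$ vanishes at $\zeta$ to order at least $|S|$. So does $\Delta$,
which is divisible by $\det Q$.

Apply Carleman's formula \cite[Chapter 1]{Boas} to $\Delta$ in the right half-plane. The integral over
the half-circle is bounded above, because $\Delta$ is of exponential type. We get
$$
\sum\Bigl(\re\frac1\zeta-\frac{\re\zeta}{R^2}\Bigr)\le
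\frac1{2\pi}\int_1^R\Bigl(\frac1{y^2}-\frac1{R^2}\Bigr)\ln|\Delta(iy)\Delta(-iy)|\,dy+O(1)
\le\frac{r\delta}\pi\ln R+O(1).
$$
The sum is over the zeros with $\re\zeta>0$ and $1<|\zeta|<R$, and its terms are nonnegative. All but
finitely many $\zeta_j$ have $\re\zeta_j\ge2$, and for them \eqref{sys1} gives
$\re(1/\zeta_j)\ge1/(j/\gamma+2)$. Keeping only the indices $j\le\gamma(R-3)$, we see that the sum is
at least $\gamma\ln R-O(1)$. Thus $\gamma\le r\delta/\pi$, and \eqref{par} forces $r=d$.

Choose $s$ with $\Delta(s)\ne0$. The functions $F_{j_1}(z+s),\dots,F_{j_d}(z+s)$ are admissible, and
their values at zero form a basis. \qed \proofskip

Systems will be obtained from an extremal problem. Consider an $N$-periodic $\kappa$-family whose Gram
matrix $H(t)$ is a trigonometric polynomial. Note that
\begin{equation}\label{H}
-2\kappa H\le H'\le2\kappa H.
\end{equation}
Let $\mathcal P$ be the space of the functions
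$$
F(z)=\sum_{|l|\le\beta N/2\pi}v_l\,e^{2\pi ilz/N},\qquad v_l\in\CC^d.
$$
Its dimension is at least $d(\beta N/\pi-1)$. Consider the functionals $F\mapsto\xi(F(\zeta))$, where
$\zeta\in\CC/N\ZZ$ and $|\xi(v)|\le\|v\|_\zeta$. They span the dual of $\mathcal P$, and they tend to
zero as $|\im\zeta|\to\infty$, because $\beta<\delta$. So we can choose $\dim\mathcal P$ pairs
$(\zeta_j,\xi_j)$ for which the determinant of the corresponding functionals has maximal modulus.

We call the points $\zeta_j$ \emph{nodes} and count them with repetitions. Let $F_j\in\mathcal P$ be
the dual basis. By Cramer's rule and maximality, $|\xi(F_j(\zeta))|\le1$ for all pairs $(\zeta,\xi)$ as
above. Therefore
\begin{equation}\label{Lag}
\|F_j(z)\|_z\le1\quad(z\in\CC),\qquad\|F_j(\zeta_j)\|_{\zeta_j}=1.
\end{equation}

\begin{lemma}\label{local}
For\/ $r\ge1$, at most\/ $C_1r$ nodes have representatives in a given closed disc of radius\/ $r$.
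Here\/ $C_1$ depends only on\/ $d$.
\end{lemma}

\proof. Let $\zeta$ be the center, $\nu\ge1$ the number of such nodes, and
$k=\lfloor(\nu-1)/d\rfloor$. Since $dk<\nu$, some combination $F=\sum c_jF_j$ of the corresponding
functions, with $\max|c_j|=1$, vanishes at $\zeta$ to order $k$. By \eqref{Lip} and \eqref{Lag} we have
$\|F(z)\|_\zeta\le\nu e^{2er}$ on the circle $|z-\zeta|=er$. Take $j$ with $|c_j|=1$. The Schwarz
lemma gives
$$
1=|\xi_j(F(\zeta_j))|\le e^{2r}\|F(\zeta_j)\|_\zeta\le\nu\,e^{8r-k}.
$$
Hence $\nu\le d(k+1)\le d(\ln\nu+8r+1)$, which implies the assertion. \qed

\begin{lemma}\label{high}
If\/ $\kappa$ is small enough, then at most\/ $C_2\kappa^2N$ nodes satisfy\/ $|\im\zeta_j|>1$. The
bound on\/ $\kappa$ and the constant\/ $C_2$ depend only on\/ $d$ and\/ $\delta-\beta$.
\end{lemma}

\proof. By the symmetry $z\mapsto-z$ it suffices to consider the upper half-plane. By the matrix
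Fej\'er--Riesz theorem \cite{Ros}, $H(t)=Y(t)^*Y(t)$, where $Y$ is a matrix polynomial in the variable
$e^{2\pi iz/N}$ that is invertible on the closed unit disc. Thus $\|v\|_t=|Y(t)v|$.

The function $B=(dY/dz)\,Y^{-1}$ is periodic and holomorphic for $\im z\ge0$, and it vanishes at
$i\infty$. On the real axis $B+B^*=(Y^*)^{-1}H'Y^{-1}$. So \eqref{H} and the maximum principle give
\begin{equation}\label{B}
\|B(z)+B(z)^*\|\le2\kappa,\qquad\im z\ge0.
\end{equation}
Since $B$ has only positive frequencies, Parseval's identity yields, for the Hilbert--Schmidt norm,
$$
\int_0^N\|B(t)\|_{HS}^2\,dt=\frac12\int_0^N\|B(t)+B(t)^*\|_{HS}^2\,dt\le2d\kappa^2N.
$$
Put $M(t)=\sup_{y>0}\|B(t+iy)\|$. By the Hardy--Littlewood inequality for the radial maximal function
in the disc, $\int_0^NM^2dt\le\mathrm{const}\cdot d\kappa^2N$. Hence the set
$$
\Omega=\{\,t\in\RR/N\ZZ\mid M(t)\ge(\delta-\beta)/2\,\}
$$
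has length at most $C_3\kappa^2N$, where $C_3$ depends only on $d$ and $\delta-\beta$. Assume that
$C_3\kappa^2<1$ and $\kappa\le(\delta-\beta)/4$.

Let $\zeta_j=t+iy$ be a node with $y>1$, and let $v=F_j(\zeta_j)$. By \eqref{Lag},
$|Y(t)v|=e^{\delta y}$. The trigonometric polynomial $YF_j$ has no frequencies below $-\beta$, and it
is bounded by one on $\RR$. So $|Y(\zeta_j)v|\le e^{\beta y}$ by the maximum principle.

For $|t'-t|\le y$ follow the function $\ln|Y(z)v|$ along the broken line with vertices $t$, $t'$,
$t'+iy$, $\zeta_j$. By \eqref{B} its derivative has modulus at most $\kappa$ on the horizontal
segments. On the vertical segment the bound is $M(t')$. Therefore
$$
\delta y\le\beta y+2\kappa y+M(t')y,
$$
whence $t'\in\Omega$. Thus $[t-y,t+y]\subset\Omega$, and in particular $2y<N$.

Among the nodes with $\im\zeta_j>1$ select a highest one, $t+iy$. Discard all of these nodes whose real
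parts are within $2y$ of $t$ modulo $N$. They have representatives in a disc of radius $3y$, so there
are at most $3C_1y$ of them. Repeat this with the remaining nodes until none is left. The intervals
$[t-y,t+y]$ of the selected nodes are disjoint and lie in $\Omega$. So the total number of discarded
nodes is at most $\frac32C_1C_3\kappa^2N$. \qed

\begin{lemma}\label{dens}
There exist\/ $\kappa,c>0$, depending only on\/ $d$ and\/ $\delta$, with the following property. For
every finite\/ $J$, every integer\/ $N\ge N(J)$ and every\/ $\kappa$-family, there are at least\/ $cN$
integers\/ $n\in[0,N)$ such that the translated family\/ $\|\cdot\|_{t+n}$ has a system of length\/
$J$.
\end{lemma}

\proof. First consider a periodic family of the kind treated above. By \eqref{par} and Lemma
\ref{high} there is $\kappa_0>0$ such that, for $\kappa=\kappa_0$ and large $N$, at least $\gamma'N$
nodes lie in the strip $|\im z|\le1$. Let $\nu_n$ be the number of these nodes with real part in
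$[n,n+1)$. This sequence is $N$-periodic, and $\nu_n\le2C_1$ by Lemma \ref{local}.

Call $n$ \emph{good} if $\nu_n+\dots+\nu_{n+l-1}\ge\gamma l$ for all $l\ge1$. Split the nonnegative
integers into consecutive blocks as follows. A block that starts at a good $n$ is $\{n\}$. A block that
starts at any other $n$ is an interval on which the average of the sequence is less than $\gamma$.
Comparing averages, we see that the good integers have density at least
$c_0=(\gamma'-\gamma)/(2C_1)$.

For a good $n$, enumerate the nodes in the half-strip $\re z\ge n$, $|\im z|\le1$ in order of
increasing real part. The $j$th of them has real part less than $n+j/\gamma+1$. If $N\ge J/\gamma+1$,
the first $J$ of them lie within one period. So, after translation by $n$, they give a system of length
$J$, with the constant $1$ in place of $4$ in \eqref{sys2}.

Next consider an arbitrary $N$-periodic $\kappa_0$-family. Its Gram matrix is Lipschitz and satisfies
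\eqref{H} almost everywhere. Its Fej\'er means also satisfy \eqref{H}, and they converge uniformly.
Apply the previous argument to a Fej\'er mean whose norms differ from the given ones by a factor of at
most $2$, and replace $\xi_j$, $F_j$ by $\xi_j/2$, $2F_j$. We obtain systems for at least $c_0N$
integers $n\in[0,N)$.

Finally, put $\eta=c_0/4$ and $\kappa=\eta\kappa_0$, and take any $\kappa$-family. Let $\psi$ be the
$N$-periodic function that equals $t$ on $[0,(1-\eta)N]$ and returns linearly to zero on the rest of the
period. Then $\|\cdot\|_{\psi(t)}$ is an $N$-periodic $\kappa_0$-family. A system for its translate by
$n$ is also a system for the translate of the original family, provided that
$[n-J/\gamma-2,\,n+J/\gamma+2]\subset[0,(1-\eta)N]$. For large $N$ this leaves at least $c_0N/2$ values
of $n$. \qed \proofskip

It remains to attach a $\kappa$-family to almost every point of $X$. Take $\kappa$ and $c$ from Lemma
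\ref{dens}. By \eqref{Os} the numbers
$$
b_n(x)=\ln\|\rho^nw_n(x)^{-1}\Pi_\rho(x)\|+\ln(1+n^2)
$$
are $o(|n|)$ almost everywhere. Choose integers $n_1<n_2<\dots$ so that, outside a set of measure at
most $2^{-j}$, we have $b_n(x)\le2^{-j}|n|$ for all $|n|\ge n_j$. Take $j_0$ with
$2^{1-j_0}\le\kappa$ and put
$$
\omega(t)=\sum_{j\ge j_0}2^{-j}\min(t,n_{j+1}),\qquad t\ge0.
$$
This function is nondecreasing and $\kappa$-Lipschitz, and $\omega(t)=o(t)$. By the Borel--Cantelli
lemma, for almost every $x$ we have $b_n(x)\le\omega(|n|)$ for all large $|n|$. Hence the formula
\begin{equation}\label{norm}
\|v\|_{x,t}^2=\sum_{n\in\ZZ}\bigl|\rho^nw_n(x)^{-1}v\bigr|^2e^{-2\omega(|t-n|)}
\end{equation}
defines a $\kappa$-family on the range $V(x)$ of $\Pi_\rho(x)$. We identify $V(x)$ with $\CC^d$ by
means of a measurable basis. The cocycle identity gives
\begin{equation}\label{stat}
\|\rho\,w(x)^{-1}v\|_{\alpha x,t}=\|v\|_{x,t+1}.
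\end{equation}
So the family at $\alpha^nx$ is the translate by $n$ of the family at $x$, up to a linear isomorphism.

Let $X_J$ be the set of those $x$ whose family has a system of length $J$. This is a closed condition
on the family, so $X_J$ is measurable. By Lemma \ref{dens} and \eqref{stat}, for large $N$ we have
$\sum_{n=0}^{N-1}1_{X_J}(\alpha^nx)\ge cN$ almost everywhere. Integrating, we get $m(X_J)\ge c$. The
sets $X_J$ decrease, so their intersection has measure at least $c$. At its points Lemma \ref{rank}
applies.

For an integer $K$ let $\mathcal F_K(x)$ be the set of entire functions
$F\colon\CC\to\operatorname{End}V(x)$ such that $F(0)$ is the identity and
\begin{equation}\label{last}
\|F(t+iy)v\|_{x,t}\le Ke^{\delta|y|}\|v\|_{x,0},\qquad v\in V(x),\quad t,y\in\RR.
\end{equation}
By Montel's theorem this set is compact and depends upper semicontinuously on the family. Hence the
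set of those $x$ for which some $\mathcal F_K(x)$ is nonempty is measurable. We have just shown that it
has positive measure. It is invariant by \eqref{stat}, because $\|\cdot\|_{x,t+1}$ and
$\|\cdot\|_{x,t}$ differ by a factor of at most $e^\kappa$. By ergodicity it has full measure.

Let $K(x)$ be the least $K$ with $\mathcal F_K(x)\ne\varnothing$. The Kuratowski--Ryll-Nardzewski
selection theorem provides a measurable choice of $F\in\mathcal F_{K(x)}(x)$. Put
$F_x(z)=F(z)\Pi_\rho(x)$. Keeping one term in \eqref{norm} and using \eqref{last}, we get for every
vector $v$
$$
\bigl|\rho^nw_n(x)^{-1}F_x(n+z)v\bigr|\le e^{\omega(|\re z|)}\|F_x(n+z)v\|_{x,\,n+\re z}
\le K(x)\,e^{\omega(|z|)+\delta|\im z|}\,\|\Pi_\rho(x)v\|_{x,0}.
$$
This is \eqref{F} with $C(x)=K(x)\max_{|v|=1}\|\Pi_\rho(x)v\|_{x,0}$. Theorem \ref{mult} is proved.
\qed

\begin{thebibliography}{99}

\bibitem{AO} Y. Ameur, J. Ortega-Cerd\`a, Beurling--Landau densities of weighted Fekete sets and
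correlation kernel estimates, \emph{J. Funct. Anal.} \textbf{263} (2012), 1825--1861.

\bibitem{ABL} A. B. Antonevich, V. I. Bakhtin, A. V. Lebedev, T-entropy and variational principle for
the spectral radius of transfer and weighted shift operators, arXiv:0809.3116.

\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{Atz} A. Atzmon, On the existence of hyperinvariant subspaces, \emph{J. Operator Theory}
\textbf{11} (1984), 3--40.

\bibitem{Bakh} V. I. Bakhtin, T-entropy and variational principle for the spectral radius of weighted
shift operators, arXiv:0809.3106.

\bibitem{BM} A. Beurling, P. Malliavin, On Fourier transforms of measures with compact support,
\emph{Acta Math.} \textbf{107} (1962), 291--309.

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{CGMU} F. Chamizo, E. A. Gallardo-Guti\'errez, M. Monsalve-L\'opez, A. Ubis, Invariant
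subspaces for Bishop operators and beyond, arXiv:1812.08059.

\bibitem{Dav} A. M. Davie, Invariant subspaces for Bishop's operators, \emph{Bull. London Math. Soc.}
\textbf{6} (1974), 343--348.

\bibitem{DS} K. Dykema, H. Schultz, Brown measure and iterates of the Aluthge transform for some
operators arising from measurable actions, arXiv:math/0512197.

\bibitem{Fla} A. Flattot, Hyperinvariant subspaces for Bishop-type operators, \emph{Acta Sci. Math.
(Szeged)} \textbf{74} (2008), 689--718.

\bibitem{GM1} E. A. Gallardo-Guti\'errez, M. Monsalve-L\'opez, Spectral decompositions arising from
Atzmon's hyperinvariant subspace theorem, \emph{Integral Equations Operator Theory} \textbf{93} (2021).

\bibitem{GM2} E. A. Gallardo-Guti\'errez, M. Monsalve L\'opez, All Bishop operators have
hyperinvariant subspaces, arXiv:2612.00252.

\bibitem{HS} U. Haagerup, H. Schultz, Invariant subspaces for operators in a general
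$\mathrm{II}_1$-factor, \emph{Publ. Math. IH\'ES} \textbf{109} (2009), 19--111.

\bibitem{HK} A. B. Hajian, S. Kakutani, Weakly wandering sets and invariant measures, \emph{Trans.
Amer. Math. Soc.} \textbf{110} (1964), 136--151.

\bibitem{LN} K. B. Laursen, M. M. Neumann, \emph{An Introduction to Local Spectral Theory}, Oxford
University Press, 2000.

\bibitem{Mac} G. W. MacDonald, Invariant subspaces for Bishop-type operators, \emph{J. Funct. Anal.}
\textbf{91} (1990), 287--311.

\bibitem{MNH} J. Mashreghi, F. L. Nazarov, V. P. Havin, Beurling--Malliavin multiplier theorem: the
seventh proof, \emph{St. Petersburg Math. J.} \textbf{17} (2006), 699--744.

\bibitem{Ros} M. Rosenblum, Vectorial Toeplitz operators and the Fej\'er--Riesz theorem, \emph{J. Math.
Anal. Appl.} \textbf{23} (1968), 139--147.

\bibitem{Tca} A. Tcaciuc, Hyperinvariant subspaces for Bishop operators on $L^p[0,1)$,
arXiv:2612.04221.

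\bibitem{Wer} J. Wermer, The existence of invariant subspaces, \emph{Duke Math. J.} \textbf{19} (1952),
615--622.

\end{thebibliography}

\end{document}
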